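\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage, mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}[thm]{Theorem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}
\renewcommand{\d}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\Case}[1]{\smallskip\noindent \underline{Case #1.}}
\newcommand{\Step}[1]{\smallskip\noindent \underline{Step #1.}}
\DeclareMathOperator{\re}{Re}

\renewcommand{\qed}{\rule{3mm}{3mm}}
\renewenvironment{proof}
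    {\vspace{1mm}\noindent\textbf{Proof.}}
    {\hspace*{\fill} $\qed$\vspace{1mm}}
\newenvironment{proof_of}[1]
    {\vspace{1mm}\noindent {\bf Proof of #1.}}
    {\hspace*{\fill} $\qed$\vspace{1mm}}

\begin{document}
\title[Stability for supercritical polyharmonic heat equations]
{Stability and large-time behavior for supercritical polyharmonic heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $u_t+(-\Delta)^k u=|u|^{p-1}u$ has no comparison principle when $k\geq 2$. We show that its ordered radial steady states are nevertheless stable whenever $p$ is at least the Joseph-Lundgren power, so the stability theorem of Gui, Ni and Wang holds for every order. We also find an explicit law which determines, from the tail of the initial data, the steady state that a solution follows at each large time. This yields a necessary and sufficient condition for convergence, as well as global solutions which grow, decay or oscillate at prescribed rates.
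\end{abstract}
\maketitle

\section{Introduction}
We investigate the large-time behavior of solutions to the Cauchy problem
\begin{equation}\label{pe}
u_t+(-\Delta)^k u=|u|^{p-1}u,\qquad u(x,0)=u_0(x),\qquad x\in\R^n,
\end{equation}
where $k\geq1$ is an integer, $n>2k$ and $p>\frac{n+2k}{n-2k}$. The data $u_0$ are bounded and continuous, but need not be radial or positive. Thus there is a unique solution, and it exists for as long as it remains bounded. When $k=1$, the dynamics near the radial steady states is understood thanks to the maximum principle. Our purpose is to determine this dynamics for every $k$, the biharmonic case $k=2$ being the one of main interest.

Set $m=\frac{2k}{p-1}$ and $z_*=\frac{n-2k}{2}$, so that $0<m<z_*$, and let
\begin{equation}\label{Q}
Q(z)=|x|^{z+2k}(-\Delta)^k|x|^{-z}=\prod_{j=0}^{k-1}(z+2j)(n-2-2j-z).
\end{equation}
Then $\Phi(x)=L|x|^{-m}$ with $L^{p-1}=Q(m)$ is a singular steady state. The inequality $pQ(m)\leq Q(z_*)$ holds exactly when $p\geq p_c$, where $p_c$ is the Joseph-Lundgren power. This power is finite in high dimensions, namely for $n\geq11$ if $k=1$ and for $n\geq13$ if $k=2$. For $p\geq p_c$, we define $\ga$ and $\ka$ by
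\begin{equation}\label{ga}
Q(\ga)=pQ(m),\qquad m<\ga\leq z_*,\qquad \ka=\ga-m.
\end{equation}

We begin with what is known for $k=1$. Gui, Ni and Wang \cite{GNW,GNW2} proved that the positive radial steady states are unstable if $p<p_c$, and that they are stable in suitable weighted norms if $p\geq p_c$. In the latter range, Pol\'a\v cik and Yanagida \cite{PY1,PY2} found global solutions which are unbounded or which wander along the family of steady states. They also showed \cite{PY3} that data with an anisotropic tail select their limit through an average over the sphere. Rates of convergence, grow-up and decay were obtained by Fila, King, Winkler and Yanagida \cite{FKWY1,FKWY2,FKWY3,FWY1,FWY2,FWY3}. All these works use comparison arguments.

For $k=2$, the stationary problem has a parallel theory. Gazzola and Grunau \cite{GG} showed that the positive radial steady states form a one-parameter family which is asymptotic to $\Phi$. Karageorgis \cite{Kar} proved that they are ordered and linearly stable if $p\geq p_c$. He also proved that the linearized operator has a negative eigenvalue if $p<p_c$, and this makes them unstable by the principle of linearized instability \cite[Section 5.1]{Hen}. Their expansion at infinity for $p\geq p_c$ is due to Winkler \cite{Win} and Karageorgis \cite{Kar2}.

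The motivation given in \cite{Kar2} is that such an expansion underlies the stability theorem of \cite{GNW}. Nonlinear stability for $k=2$ has remained open, however, as far as we know. Devine and Karageorgis \cite{DK} recently extended \cite{GNW} to cooperative second-order systems, and the only result that they list for the fourth-order flow is the stability of zero \cite{GG2}. The difficulty is that the flow does not preserve order, so the neighboring steady states cannot serve as barriers.

To state our results, suppose $p\geq p_c$. Lemma \ref{steady} provides a smooth, positive, radially decreasing steady state $\phi<\Phi$ with $\phi(0)=1$. Its rescalings $\phi_\al(x)=\al\phi(\al^{1/m}x)$ increase with $\al$ from $0$ to $\Phi$, and they are the only positive radial steady states when $k\leq2$. The functions
\begin{equation*}
\Psi=\Phi-\phi,\qquad Z=m\phi+x\cdot\nabla\phi
\end{equation*}
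are positive, and there is a constant $b>0$ such that, as $r=|x|\to\infty$,
\begin{equation}\label{tail}
\Psi\sim b\,r^{-\ga}\Lambda(r),\qquad Z\sim\ka\Psi,\qquad
\Lambda(r)=\begin{cases}1&\text{if $p>p_c$,}\\ \log(2+r)&\text{if $p=p_c$.}\end{cases}
\end{equation}
We write $\|w\|_Z=\sup|w|/Z$ and $R_t=t^{1/(2k)}$. For $k=1$, this norm is equivalent to the one in \cite{GNW}. We state everything near $\phi$, since scaling gives the corresponding results near any $\phi_\al$.

\begin{theorem}\label{stab}
Suppose $p\geq p_c$ and $0\leq\nu<n-2\ga$. Then there exist $\e,C>0$ with the following property. Let $\theta\colon[0,\infty)\to(0,\e]$ be nonincreasing with $(1+r)^\nu\theta(r)$ nondecreasing. If $|u_0-\phi|\leq\theta(|x|)Z$, then the solution of \eqref{pe} is global and
\begin{equation}\label{stab1}
|u(x,t)-\phi(x)|\leq C\theta(|x|+R_t)\,Z(x).
\end{equation}
In particular, the following hold whenever $\|u_0-\phi\|_Z$ is small enough.
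\begin{itemize}
\item[(a)] One has $\|u(t)-\phi\|_Z\leq C\|u_0-\phi\|_Z$ for all $t\geq0$.
\item[(b)] If $u_0-\phi=o(Z)$ as $|x|\to\infty$, then $\|u(t)-\phi\|_Z\to0$ as $t\to\infty$.
\item[(c)] If $u_0-\phi=O(|x|^{-\nu}Z)$ as $|x|\to\infty$, then $\|u(t)-\phi\|_Z=O(t^{-\nu/(2k)})$.
\end{itemize}
\end{theorem}

Both the weight $Z$ and the rate in (c) are optimal; see Remark \ref{opt}. Our second theorem describes solutions which may travel along the whole family $\{\phi_\al\}$. It involves the radial profile $g$ of a self-similar solution of the equation linearized at $\Phi$. We construct $g$ in Lemma \ref{kernel}; for $k=1$ it is a multiple of $|y|^{-\ga}e^{-|y|^2/4}$. Its moments
\begin{equation}\label{mom}
c(\ell)=\int_{\R^n}g(y)|y|^{-\ell}\,dy,\qquad 0\leq\ell<n-\ga,
\end{equation}
are positive and explicit, with $c(\ga)=1$. We use $g$ to average the gap between $\Phi$ and $u_0$ at the scale $R$, setting
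\begin{equation}\label{beta}
\be(R)=\int_{\R^n}g(y)\,(\Phi-u_0)(Ry)\,dy.
\end{equation}

\begin{theorem}\label{law}
Suppose $p\geq p_c$. Given $m<\ell_1\leq\ell_2<n-\ga$ and $M\geq1$, there exists $\e>0$ with the following property. Assume that $\|u_0-\phi\|_\infty\leq\e$, that $\be>0$ on $[M,\infty)$, and that
\begin{equation}\label{hyp}
|\Phi(x)-u_0(x)|\leq M\be(|x|),\qquad
\frac1M\Bigl(\frac Rr\Bigr)^{\ell_1}\leq\frac{\be(r)}{\be(R)}\leq M\Bigl(\frac Rr\Bigr)^{\ell_2}
\end{equation}
whenever $|x|\geq M$ and $R\geq r\geq M$. Then the solution of \eqref{pe} is global. If $\al(R)$ is defined for large $R$ by
\begin{equation}\label{match}
\Phi(R)-\phi_{\al(R)}(R)=\be(R),
\end{equation}
then
\begin{equation}\label{law1}
\|u(t)-\phi_{\al(R_t)}\|_\infty=o\bigl(\al(R_t)\bigr)\quad\text{as $t\to\infty$.}
\end{equation}
\end{theorem}

Thus the large-time behavior is read off from a linear average of the data. The hypotheses allow tails which are much larger than $Z$, and they allow $\al(R)$ to approach $0$ or $\infty$. We record two consequences.

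\begin{corollary}\label{conv}
Suppose $p\geq p_c$ and $\|u_0-\phi\|_Z$ is small enough. Then the distance in $L^\infty$ from $u(t)$ to the family $\{\phi_\al\}$ tends to zero. Moreover, $u(t)$ converges uniformly to a given $\phi_a$ if and only if
\begin{equation}\label{crit}
\lim_{R\to\infty}\frac1{R^nZ(R)}\int_{|x|<R}(u_0-\phi_a)\,dx=0.
\end{equation}
\end{corollary}

\begin{corollary}\label{rates}
Suppose $p\geq p_c$ and $-\ka<\nu<n-2\ga$. Let $\theta$ be positive and continuous on $[0,\infty)$ and regularly varying at infinity with index $-\nu$. Then there exist data $u_0$, arbitrarily close to $\phi$ in $L^\infty$, such that $\Phi-u_0\sim a\theta\Psi$ for some $a>0$, the solution is global, and
\begin{equation}\label{rate1}
\|u(t)\|_\infty\sim\bigl[a\,c_\nu\,\theta(R_t)\bigr]^{-m/\ka},\qquad
c_\nu=\begin{cases}c(\ga+\nu)&\text{if $p>p_c$,}\\ \frac{\ka}{\ka+\nu}\,c(\ga+\nu)&\text{if $p=p_c$.}\end{cases}
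\end{equation}
The same holds for the data $u_0+f$, provided that $f/(\theta Z)$ is small and vanishes at infinity.
\end{corollary}

It follows by scaling that every regularly varying function of $t$ whose index lies strictly between $-\frac1{p-1}$ and $\frac{n-2\ga}{(p-1)\ka}$ is asymptotic to $\|u(t)\|_\infty$ for some global solution. Taking $\theta(r)=(\log r)^{\sin\log\log r}$ for large $r$, one gets a single solution which has every $\phi_\al$ as a limit point.

For $k=1$, the exponents in \eqref{rate1} agree with those of \cite{FKWY1,FKWY2,FWY1,FWY3}, and the idea of matching an inner steady state with an outer linear solution is the one behind those papers. We have not found the general law \eqref{match} or the criterion \eqref{crit} in the literature even for $k=1$; the closest result is that of \cite{PY3}. On the other hand, comparison allows one to treat large data with $|u_0|\leq\Phi$ when $k=1$, as in \cite{PY1}. We make no such claim for $k\geq2$.

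Our proofs use the positivity of the Riesz potential in place of the parabolic maximum principle. In section \ref{lin}, we combine this positivity with $L^2$ estimates to obtain pointwise bounds for the linearized heat kernel, including the logarithmic case $p=p_c$. For $k=1$, bounds of this type are due to Ishige, Kabeya and Ouhabaz \cite{IKO}. The results stated above are proved in section \ref{nonlin}. The facts that we need about $Q$, $\phi$ and $g$ are independent of the rest, and we defer them to section \ref{facts}.

\section{The linearized equation}\label{lin}
This section is devoted to the operator
\begin{equation*}
H=(-\Delta)^k-V,\qquad V=p\phi^{p-1}.
\end{equation*}
From now until section \ref{facts}, we assume $p\geq p_c$. We write $\jx=(1+|x|^2)^{1/2}$ and $B_R=\{|x|<R\}$, while $f_1\asymp f_2$ means that $f_1/f_2$ lies between two positive constants. The Riesz potential $I=(-\Delta)^{-k}$ is convolution with a positive multiple of $|x|^{2k-n}$, and
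\begin{equation}\label{Ipow}
I\bigl(|x|^{-z-2k}\bigr)=|x|^{-z}/Q(z),\qquad 0<z<n-2k.
\end{equation}
By Lemma \ref{steady}, the ratio $\Psi/\Phi$ decreases from $1$ to $0$, and
\begin{equation*}
Z=I(VZ),\qquad Z\asymp\jx^{-\ga}\Lambda,\qquad Z\leq C\Psi,\qquad \phi\asymp\jx^{-m},\qquad V\asymp\jx^{-2k}.
\end{equation*}
In addition, $V\leq V_\infty\equiv Q(\ga)|x|^{-2k}$ and $V\sim V_\infty$ at infinity. Since $Q(z_*)$ is the sharp constant in Rellich's inequality $(-\Delta)^k\geq Q(z_*)|x|^{-2k}$, see \cite{Yaf}, the self-adjoint operator $H$ is nonnegative on $L^2$. If $f$ denotes either $Z$ or $\Psi$, then for each $z<\ga$,
\begin{equation}\label{pow}
C_z^{-1}(\rho/r)^z\leq f(r)/f(\rho)\leq C(\rho/r)^\ga,\qquad 1\leq r\leq\rho,
\end{equation}
and the upper bound holds for all $0<r\leq\rho$.

Two further quantities will measure the nonlinear terms. They are
\begin{equation*}
W=\phi^{p-2}Z,\qquad E(\rho)=\frac1{\rho^{n-2k-\ga}\Psi(\rho)}\int_{B_\rho}|y|^{-2k-\ga}\,\frac{\Psi^2}{\Phi}\,dy.
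\end{equation*}
We have $W\asymp\jx^{-2k-\ka}\Lambda$, and $n-2k-2\ga$ is positive if $p>p_c$ and zero if $p=p_c$. In either case, \eqref{tail} and a direct integration give
\begin{equation}\label{WE}
\int_{B_\rho}WZ^2\leq\frac{C\rho^{n-2k}Z(\rho)^2}{\log^2(1+\rho)}\quad(\rho\geq1),\qquad
\sup_{\rho>0}E(\rho)<\infty,\qquad \lim_{\rho\to\infty}E(\rho)=0.
\end{equation}

A subscript $\al$ means that $\phi$ is replaced by $\phi_\al$. For instance, $\Psi_\al=\Phi-\phi_\al$ and $Z_\al=m\al\,\d_\al\phi_\al$. By scaling, the estimates of this section hold for $H_\al$ with the same constants, provided that each lower bound on a radius $R$ is read as a lower bound on $\al^{1/m}R$.

\begin{lemma}\label{SR}
Let $R\geq1$ and $T_Rv=I(V\one_{B_R}v)$. Then $1-T_R$ has an inverse $S_R$ on $L^\infty(B_R)$ which preserves positivity. The following hold in $B_R$ with constants independent of $R$.
\begin{itemize}
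\item[(a)] $S_R1\asymp Z/Z(R)$.
\item[(b)] $S_R\jx^{-z}\leq CR^{-z}Z/Z(R)$, if $0<z<\ga$.
\item[(c)] $S_R\jx^{-z}\leq C\jx^{-z}$, if $\ga<z<n-2k-\ga$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{pow}, we have $Z-T_RZ=I(V\one_{B_R^c}Z)\asymp Z(R)$ in $B_R$. Hence $T_R$ is a strict contraction for the norm $\sup_{B_R}|v|/Z$, the series $S_R=\sum_{j\geq0}T_R^j$ converges, and (a) follows. For the other parts, we note that \eqref{Ipow} and dominated convergence give
\begin{equation*}
I(V\jx^{-z})\sim\frac{Q(\ga)}{Q(z)}\,|x|^{-z}\quad\text{as $|x|\to\infty$.}
\end{equation*}

\Case{1} If $0<z<\ga$, then $I(V\jx^{-z})\geq(1+c)\jx^{-z}$ outside some ball, with $c>0$. Take $a$ so large that $\psi=(\jx^{-z}-aZ)_+$ vanishes in that ball. Where $\psi>0$, we have
\begin{equation*}
I(V\psi)\geq I(V\jx^{-z})-aZ\geq\psi+c\jx^{-z}.
\end{equation*}
The set where $\psi=0$ is compact, and $I(V\psi)$ has a positive minimum there. After decreasing $c$, we thus have $I(V\psi)-\psi\geq c\jx^{-z}$ everywhere. In $B_R$, this implies
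\begin{equation*}
c\jx^{-z}\leq(T_R-1)\psi+I(V\one_{B_R^c}\psi)\leq(T_R-1)\psi+CR^{-z}.
\end{equation*}
We apply $S_R$ and use (a) to obtain (b).

\Case{2} If $\ga<z<n-2k-\ga$, then $I(V\jx^{-z})\leq(1-c)\jx^{-z}$ outside some ball. Take $a>0$ so small that $\psi=\min(\jx^{-z},aZ)$ equals $aZ$ in that ball. Where $\psi<aZ$, we have $\psi-I(V\psi)\geq c\jx^{-z}$. The remaining set is compact, and there $\psi-I(V\psi)=I(V(aZ-\psi))$ has a positive minimum. After decreasing $c$, we get $(1-T_R)\psi\geq c\jx^{-z}$ in $B_R$, and this gives (c).
\end{proof}

\begin{lemma}\label{rep}
Let $R\geq1$ and $0<z<n-2k$. Suppose that $v$ is smooth, $|v|\leq1$ in $B_{3R}\setminus B_R$, and $|Hv|\leq R^{-2k}(R/\jx)^{z+2k}$ in $B_{3R}$. Then, in $B_R$,
\begin{equation*}
v=T_Rv+h\quad\text{with}\quad|h|\leq C(R/\jx)^z.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\chi$ be a standard cutoff which equals $1$ in $B_{2R}$ and is supported in $B_{3R}$. Since $\chi v=I((-\Delta)^k(\chi v))$, the identity holds with
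\begin{equation*}
h=I(\chi Hv)+I(\chi V\one_{B_R^c}v)+I\bigl([(-\Delta)^k,\chi]v\bigr).
\end{equation*}
The first term is at most $C(R/\jx)^z$, and the second is bounded. The commutator is supported at distance at least $R$ from $B_R$. We may thus move its derivatives from $v$ to the Riesz kernel and to $\chi$, so the third term is bounded as well.
\end{proof}

We now turn to the heat kernel. The relevant weight is $\om_R=1+Z/Z(R)$. It is comparable to $Z/Z(R)$ in $B_R$ and to $1$ outside $B_R$, and $\om_R\leq C\om_\rho$ when $R\leq\rho$.

\begin{lemma}\label{heat}
The operator $e^{-tH}$ has a kernel $K_t(x,y)$ which satisfies, with $R=R_t$,
\begin{equation}\label{hk}
|K_t(x,y)|+t|\d_tK_t(x,y)|\leq C\om_R(x)\,\om_R(y)\,R^{-n}e^{-|x-y|/R}.
\end{equation}
\end{lemma}

\begin{proof}
We first obtain weighted $L^2$ estimates by the method of Davies \cite{Dav}. Let $\psi$ be a bounded smooth function which is constant in $B_{2R}$, with $|\nabla^j\psi|\leq CR^{-j}$ for $1\leq j\leq2k$. Then $e^\psi He^{-\psi}=H+P$, where $P$ has order less than $2k$. The coefficients of order $j$ in $P$ are $O(R^{j-2k})$, and they vanish in $B_{2R}$. Since $V\leq CR^{-2k}$ outside $B_R$, we may sum the interior elliptic estimates over balls of radius $R/2$ and interpolate. For each $\de>0$, this gives
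\begin{equation*}
\|Pv\|_2\leq\de\|Hv\|_2+C_\de R^{-2k}\|v\|_2.
\end{equation*}
As $H\geq0$, it follows that $\|P(H+\la)^{-1}\|\leq1/2$ in the region where $|\arg\la|\leq3\pi/4$ and $|\la|\geq C/t$. Hence $\|e^\psi(H+\la)^{-1}e^{-\psi}\|\leq C/|\la|$ there. Cauchy's formula along the boundary of this region yields
\begin{equation}\label{dav}
\|e^\psi(tH)^je^{-tH}f\|_2\leq C_j\|e^\psi f\|_2,\qquad j\geq0.
\end{equation}

Fix $x_0\in\R^n$ and $f\in L^2$ with $\|e^{-|\cdot-x_0|/R}f\|_2\leq R^{n/2}$, and set $v_j=(tH)^je^{-tH}f$. Given $l>0$, replace the function $-\min(l,|y-x_0|/R)$ by its value at the origin throughout $B_{3R}$, and then mollify it at scale $R$. The result is an admissible $\psi$ which differs from the original function by a bounded amount. Letting $l\to\infty$ in \eqref{dav}, we find that the $L^2$ norm of $v_j$ in $B(x_0,AR)$ is at most $C_{j,A}R^{n/2}$, for all $j$ and $A$.

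In the ball of radius $r=\min(R,\jx/2)$ about a point $x$, we have $V\leq Cr^{-2k}$ and $Hv_j=R^{-2k}v_{j+1}$. Finitely many applications of the interior $L^q$ estimates and the Sobolev embedding therefore give
\begin{equation}\label{crude}
|v_j(x)|\leq C_{j,A}(R/r)^{n/2},\qquad|x-x_0|\leq AR.
\end{equation}
We claim that
\begin{equation}\label{pt}
|v_j(x_0)|\leq C_j\om_R(x_0).
\end{equation}
If $R\leq1$ or $|x_0|\geq R$, this is contained in \eqref{crude}. Otherwise, \eqref{crude} shows that the statement
\begin{equation}\label{sig}
|v_j|\leq C_{j,A}(R/\jx)^\sigma\quad\text{in $B_{AR}$, for all $j\geq0$ and $A\geq1$,}
\end{equation}
holds with $\sigma=n/2$. Suppose it holds for some $\sigma\leq n/2$. If $\sigma-2k\geq\ga$, then $z=\sigma-2k+\frac12$ lies in $(\ga,z_*)$. Lemmas \ref{rep} and \ref{SR}(c), applied with radius $AR$, then give \eqref{sig} with $z$ in place of $\sigma$. After finitely many steps, we reach $\sigma-2k<\ga$. We then pick $z\in(0,\ga)$ with $z\geq\sigma-2k$, and Lemmas \ref{rep} and \ref{SR}(b) give \eqref{pt}.

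By duality, \eqref{pt} with $j=0,1$ says that $e^{-tH}$ has a kernel, and that both $K_t(x,\cdot)$ and $t\d_tK_t(x,\cdot)$, multiplied by $e^{|x-\cdot|/R}$, have $L^2$ norm at most $CR^{-n/2}\om_R(x)$. Finally, we write $K_{2t}(x,y)=\int K_t(x,\xi)K_t(y,\xi)\,d\xi$, and similarly for its time derivative. The Cauchy-Schwarz inequality gives \eqref{hk} at time $2t$.
\end{proof}

By approximation, this kernel also solves the linearized equation with bounded data. We shall use it in the following three forms.

\begin{corollary}\label{three}
Let $\rho\geq1$, $R_t\leq\rho$ and $\de>0$. Then
\begin{align}
\int_{\R^n}|K_t(x,y)|\,dy&\leq C\om_\rho(x),\label{K1}\\
|K_t(x,y)|&\leq C_\de\,\frac{Z(x)Z(y)}{\rho^nZ(\rho)^2},\qquad\text{if $|x|,|y|\leq\rho$ and $R_t+|x-y|\geq\de\rho$.}\label{K2}
\end{align}
Moreover, for all $x\in\R^n$,
\begin{equation}\label{K3}
\int_0^\infty\int_{\R^n}|K_t(x,y)|\,W(y)Z(y)\,dy\,dt\leq CZ(x).
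\end{equation}
\end{corollary}

\begin{proof}
Estimates \eqref{K1} and \eqref{K2} follow from \eqref{hk}, because $\int_{B_R}\om_R\leq CR^n$ and $R^{-n}e^{-|x-y|/R}\leq C(R+|x-y|)^{-n}$. For \eqref{K3}, put $\rho=\max(1,|x|,R_t)$. We use \eqref{K1} on the set where $\max(1,|y|)\geq\rho/2$, and we use \eqref{K2} and \eqref{WE} on its complement. This bounds the inner integral by $CZ(x)\rho^{-2k}\log^{-2}(1+\rho)$, which is integrable in $t$.
\end{proof}

For Theorem \ref{law}, we must also identify $e^{-tH}f$ in the region $|x|\ll R_t$. The next lemma shows that it is nearly a multiple of $Z$ there. Its proof adapts Doeblin's argument for Markov chains.

\begin{lemma}\label{osc}
Given $\e>0$, there exists $\de>0$ with the following property. If $R\geq1/\de$ and $v$ is smooth with $|v|+R^{2k}|Hv|\leq Z$ in $B_{3R}$, then the oscillation of $v/Z$ in $B_{\de R}$ is at most $\e$.
\end{lemma}

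\begin{proof}
Fix $0<2\sigma<\min(1,\ga)$ and let $z=\ga-2\sigma$. By Lemma \ref{rep}, we have $v=T_Rv+h$ in $B_R$ with $|h|\leq CZ(R)(R/\jx)^z$. Let $\vartheta$ equal $v/Z$ in $B_R$ and zero elsewhere. For $1\leq\rho\leq R$ and $x\in B_\rho$, we then have
\begin{equation*}
\vartheta(x)=\int_{B_\rho^c}\vartheta\,d\pi_x+\frac{S_\rho h(x)}{Z(x)},\qquad
\pi_x(F)\equiv\frac{S_\rho I(V\one_FZ)(x)}{Z(x)}.
\end{equation*}
The term involving $h$ is $O((\rho/R)^\sigma)$ by Lemma \ref{SR}(b) and \eqref{pow}. Each $\pi_x$ is a probability measure on $B_\rho^c$, since $Z=S_\rho I(V\one_{B_\rho^c}Z)$. By Lemma \ref{SR}(a),
\begin{equation*}
\pi_x(F)\asymp\frac1{Z(\rho)}\int_F|y|^{-n}Z(y)\,dy,\qquad F\subset B_{2\rho}^c,
\end{equation*}
uniformly in $x\in B_\rho$. Thus all the $\pi_x$ dominate one measure of fixed mass $c>0$ on $B_{4\rho}\setminus B_{2\rho}$, and $\pi_x(B_{A\rho}^c)\leq CA^{-m}$ for $A\geq4$. If $o_\rho$ denotes the oscillation of $\vartheta$ in $B_\rho$, we conclude that
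\begin{equation*}
o_\rho\leq(1-c)\,o_{A\rho}+CA^{-m}+C(\rho/R)^\sigma,\qquad A\rho\leq R.
\end{equation*}
Iterating $j$ times gives $o_{\de R}\leq2(1-c)^j+CA^{-m}+C(A^j\de)^\sigma$, provided that $A^j\de\leq1$. It remains to take $j$ and $A$ large, and then $\de$ small.
\end{proof}

\begin{lemma}\label{lim}
Given $0\leq\ell<n-\ga$ and $\e>0$, there exists $\de>0$ with the following property. If $R=R_t\geq1/\de$ and $f$ is a bounded function with $|f(y)|\leq1+(R/|y|)^\ell$, then
\begin{equation*}
\left|e^{-tH}f(x)-\frac{Z(x)}{Z(R)}\int_{\R^n}g(y)f(Ry)\,dy\right|\leq\e\,\frac{Z(x)}{Z(R)},\qquad|x|\leq\de R.
\end{equation*}
\end{lemma}

\begin{proof}
We rescale so that $t=1$ and $H$ becomes $H_\al$ with $\al=R^m$. The function $\zeta=Z_\al/Z_\al(1)$ satisfies $\zeta\leq C|y|^{-\ga}$ in $B_1$ and $\zeta\leq C$ elsewhere, and $\zeta\to|y|^{-\ga}$ pointwise as $R\to\infty$. By \eqref{K2} and Lemma \ref{kernel}, the part of $f$ in a small ball $B_r$ contributes $O(r^{n-\ga-\ell})\zeta(x)$ to each of the two terms. It therefore suffices to treat the case $|f|\leq1$.

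Let $v(s)=e^{-sH_\al}f$. By Lemma \ref{heat}, we have $|v|\leq C(1+\zeta)$ for $0\leq s\leq1$ and $|\d_sv|\leq C(1+\zeta)$ for $\frac12\leq s\leq1$. Lemma \ref{osc} then provides $\de_1>0$ such that, for all large $R$, the bounded number $\mu=v(0,1)/\zeta(0)$ satisfies
\begin{equation}\label{flat}
|v(y,1-\tau)-\mu\zeta(y)|\leq C(\e+\tau)\zeta(y),\qquad|y|\leq\de_1,\quad0\leq\tau\leq\tfrac12.
\end{equation}
We need to show that $\mu$ is close to $\int gf$.

Let $G$ be the self-similar solution of Lemma \ref{kernel}. The integral $\int|G(y,\tau)||y|^{-\ga}dy$ is independent of $\tau$, while $\int_{|y|>\de_1}|G(y,\tau)|\,dy\to0$ as $\tau\to0$. In view of \eqref{flat}, we can fix $\tau\in(0,\frac12)$ such that
\begin{equation}\label{lim1}
\left|\int G(y,\tau)\bigl[v(y,1-\tau)-\mu\zeta(y)\bigr]dy\right|\leq C\e
\end{equation}
for all large $R$. Here $\int G(y,\tau)\zeta(y)\,dy\to c(\ga)=1$ as $R\to\infty$. On the other hand, the equations for $G$ and $v$ give
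\begin{equation*}
\int G(y,\tau)v(y,1-\tau)\,dy-\int gf=-\int_0^{1-\tau}\!\!\int(V_\infty-V_\al)\,G(y,1-s)\,v(y,s)\,dy\,ds.
\end{equation*}
We have $0\leq V_\infty-V_\al\leq C|y|^{-2k}\Psi_\al/\Phi$ everywhere, and $|v|\leq C\Psi_\al/\Psi_\al(1)$ in $B_1$. The right hand side is thus at most $C_\tau(E(R)+\Psi(R)/\Phi(R))$ in absolute value, and it tends to zero by \eqref{WE}. Hence $|\mu-\int gf|\leq C\e$ for large $R$. Together with \eqref{flat} at $\tau=0$, this proves the lemma.
\end{proof}

\section{Stability and large-time behavior}\label{nonlin}
We now apply the linear theory to \eqref{pe}. For any fixed $\al>0$, Duhamel's formula reads
\begin{equation}\label{duh}
u(t)-\phi_\al=e^{-tH_\al}(u_0-\phi_\al)+\int_0^te^{-(t-s)H_\al}N_\al(s)\,ds,
\end{equation}
where $N_\al=|u|^{p-1}u-\phi_\al^p-p\phi_\al^{p-1}(u-\phi_\al)$. For Theorem \ref{stab}, we take $\al=1$. For Theorem \ref{law}, we choose $\al$ according to the point $(x,t)$ at which the solution is being estimated.

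\begin{proof_of}{Theorem \ref{stab}}
Write $\rho=\max(1,|x|,R_t)$ and $r=\max(1,|y|,R_s)$. We claim that
\begin{align}
\int|K_t(x,y)|\,\theta(|y|)Z(y)\,dy&\leq C\theta(\rho)Z(x),\label{s1}\\
\int_0^t\!\int|K_{t-s}(x,y)|\,\theta(r)W(y)Z(y)\,dy\,ds&\leq C\theta(\rho)Z(x),\label{s2}
\end{align}
where we take $s=0$ in the first integral. On the set where $r\geq\rho/2$, we have $\theta(r)\leq C\theta(\rho)$, so both bounds follow from \eqref{K1} and \eqref{K3}. If $r<\rho/2$, then either $|x-y|\geq\rho/2$ or $t-s\geq\rho^{2k}/2$, so \eqref{K2} applies. By \eqref{pow} and \eqref{WE}, the part of either integral on which $A\leq r<2A$ is then at most
\begin{equation*}
\frac{CZ(x)}{\rho^nZ(\rho)^2}\,\theta(A)A^nZ(A)^2\leq C\theta(\rho)Z(x)\,(A/\rho)^{n-2\ga-\nu}.
\end{equation*}
Summing over dyadic $A\in[1,\rho/2]$ proves the claim.

Regard $N_1$ as a function of $w=u-\phi$. If $|w_1|,|w_2|\leq\eta Z$ and $\eta$ is small, then $|w_i|\leq\phi/2$ and
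\begin{equation*}
|N_1(w_1)-N_1(w_2)|\leq C\eta W|w_1-w_2|.
\end{equation*}
For small $\e$, estimates \eqref{s1} and \eqref{s2} show that the right hand side of \eqref{duh} is a contraction on a ball of fixed radius for the norm $\sup_{x,t}|w|/(\theta(\rho)Z)$. This gives a global solution which satisfies \eqref{stab1}.

Part (a) is the case of constant $\theta$. Part (c) follows by taking $\theta(r)=\min(\e,A(1+r)^{-\nu})$ with $A$ large. For part (b), we use $\nu=1$ and
\begin{equation*}
\theta(r)=\sup_y\frac{|u_0(y)-\phi(y)|}{Z(y)}\,\min\Bigl(1,\frac{1+|y|}{1+r}\Bigr),
\end{equation*}
which is admissible and tends to zero.
\end{proof_of}

\begin{proof_of}{Theorem \ref{law}}
We may assume $\ell_2\geq\ga$ and $\e\leq1$. Constants may depend on $M,\ell_1,\ell_2$. Unless otherwise stated, neither they nor the terms $o(1)$ depend on $u_0$.

\Step{1} We first collect the properties of $\al(\rho)$. Let $\be_0$ and $\al_0$ be the functions that correspond to the data $\phi$. Then $|\be-\be_0|\leq C\e$. By dominated convergence,
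\begin{equation}\label{b0}
\be_0(R)=\int g(y)\Psi(Ry)\,dy\sim\Psi(R)\quad\text{as $R\to\infty$,}
\end{equation}
so $\al_0(R)\to1$. Since $\be(M)\leq C$, hypothesis \eqref{hyp} gives $\be(\rho)/\Phi(\rho)\leq C\rho^{m-\ell_1}$. We also have $\Psi_\al(\rho)/\Phi(\rho)=(\Psi/\Phi)(\al^{1/m}\rho)$. We can thus fix $\rho_1\geq M$ such that, for all $\rho\geq\rho_1$, equation \eqref{match} defines $\al(\rho)$, we have $\al(\rho)^{1/m}\rho\geq1$, and $\frac12<\al_0(\rho)<2$. Moreover,
\begin{equation}\label{big}
\al(\rho)^{1/m}\rho\to\infty\quad\text{as $\rho\to\infty$,}\qquad
Z_{\al(\rho)}(\rho)\asymp\be(\rho),
\end{equation}
and $\al\to\al_0$ uniformly on compact subsets of $[\rho_1,\infty)$ as $\e\to0$.

For $\rho<\rho_1$, we set $\al(\rho)=1$. The function $\sigma(\rho)=\Psi_{\al(\rho)}(\rho)$ then equals $\be$ on $[\rho_1,\infty)$ and $\Psi$ on $(0,\rho_1)$. For small $\e$, we have $\be(\rho_1)\geq\be_0(\rho_1)/2$. Hence \eqref{hyp} implies that, for $\rho\geq\rho_1$,
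\begin{equation}\label{env}
\sigma(r)\leq C\be(\rho)(\rho/r)^{\ell_2}\quad(0<r\leq\rho),\qquad
|\Phi-u_0|(y)\leq C\be(\rho)\bigl[1+(\rho/|y|)^{\ell_2}\bigr]\quad(y\neq0).
\end{equation}
Differentiating the kernel in \eqref{beta} and using \eqref{env}, we get $|\rho\be'(\rho)|\leq C\be(\rho)$. The logarithmic derivative of $\Psi/\Phi$ with respect to $\log r$ is $-Z/\Psi$, and this is bounded away from zero for $r\geq1$. It follows that
\begin{equation}\label{lip}
|\rho\al'(\rho)|\leq C\al(\rho),\qquad\rho\geq\rho_1.
\end{equation}

\Step{2} Write $r=\max(|y|,R_s)$. We shall propagate the two bounds
\begin{align}
|\Phi(y)-u(y,s)|&\leq A\Psi_{\al(r)}(y)&&\text{for all $y\neq0$,}\label{B1}\\
|u(y,s)-\phi_{\al(r)}(y)|&\leq\eta Z_{\al(r)}(y)&&\text{if $|y|\leq\de R_s$ and $R_s\geq\rho_2/2$.}\label{B2}
\end{align}
The parameters will be fixed in the order $\eta,\de,A,\rho_2,\e$. Suppose that both bounds hold for $s\leq t$. Given $x$, let $\rho=\max(|x|,R_t)\geq\rho_2$ and apply \eqref{duh} with $\al=\al(\rho)$. Below, $o(1)$ refers to the limit $\rho\to\infty$ with $\eta,\de,A$ fixed.

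By \eqref{pow} and \eqref{env}, we have $|u_0-\phi_\al|\leq C\be(\rho)[1+(\rho/|y|)^{\ell_2}]$. We use \eqref{K1} for $|y|\geq\rho/2$ and \eqref{K2} for $|y|<\rho/2$. Since $\ell_2+\ga<n$, this gives
\begin{equation}\label{L1}
|e^{-tH_\al}(u_0-\phi_\al)(x)|\leq C_1Z_\al(x).
\end{equation}
The choice \eqref{match} produces a cancellation near the origin. Indeed, by \eqref{b0} and \eqref{big},
\begin{equation*}
\int g(y)(u_0-\phi_\al)(\rho y)\,dy=\int g(y)\Psi_\al(\rho y)\,dy-\be(\rho)=o(1)\be(\rho).
\end{equation*}
Lemma \ref{lim} now shows that, whenever $\de<1$ is small enough in terms of $\eta$,
\begin{equation}\label{L2}
|e^{-tH_\al}(u_0-\phi_\al)(x)|\leq\bigl(\eta/4+o(1)\bigr)Z_\al(x),\qquad|x|\leq\de\rho.
\end{equation}

\Step{3} Next, we estimate the integral in \eqref{duh}. Let $0<\tau<\de/2$ be small in terms of $\eta$. If $|x|\leq2\tau\rho$, then $R_t=\rho$ and we set
\begin{equation*}
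D=\{(y,s):|y|\leq\tau\rho,\ 0\leq t-s\leq\tau\rho^{2k}\}.
\end{equation*}
Otherwise, we let $D$ be empty. In $D$, the bound \eqref{B2} applies, and $\al(r)/\al=1+O(\tau)$ by \eqref{lip}. Hence $|u-\phi_\al|\leq C\eta Z_\al$ there. For small $\eta$, this gives $|N_\al|\leq C\eta^2W_\al Z_\al$. By \eqref{K3}, the contribution of $D$ is at most $C_2\eta^2Z_\al(x)$, where $C_2$ is independent of the parameters.

Outside $D$, we only use \eqref{B1}. Both $u$ and $\phi_\al$ are bounded by $(A+1)\Phi$, so Taylor's formula about $\Phi$ yields
\begin{equation}\label{Nout}
|N_\al(y,s)|\leq C_A\,|y|^{-2k}\,\frac{\Psi_{\al(r)}(y)^2+\Psi_\al(y)^2}{\Phi(y)}.
\end{equation}
We distinguish two regions.

\Case{1} Suppose $|y|\geq\tau\rho$. By \eqref{hyp}, \eqref{pow} and the monotonicity of $\Psi/\Phi$, both $\Psi_{\al(r)}(y)$ and $\Psi_\al(y)$ are at most $C_\tau\be(\rho)(\rho/|y|)^m$. Thus
\begin{equation*}
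|N_\al|\leq C_{A,\tau}\,\rho^{-2k}\be(\rho)^2/\Phi(\rho)=o(1)\rho^{-2k}\be(\rho).
\end{equation*}
By \eqref{K1} and \eqref{big}, this region contributes $o(1)Z_\al(x)$.

\Case{2} Suppose $|y|<\tau\rho$ and $(y,s)\notin D$. Then $R_{t-s}+|x-y|\geq\tau\rho$. By \eqref{K2}, the contribution is at most
\begin{equation*}
\frac{C_\tau Z_\al(x)}{\rho^{n-\ga}\be(\rho)}\int_0^{t}\!\int_{B_\rho}|y|^{-\ga}|N_\al|\,dy\,ds,
\end{equation*}
and we insert \eqref{Nout}. The term with $\Psi_\al$ gives at most $C_{A,\tau}E(\al^{1/m}\rho)Z_\al(x)$. For the term with $\Psi_{\al(r)}$, we integrate first in $y$ where $|y|\leq R_s$, and first in $s$ where $|y|>R_s$. This bounds its double integral by
\begin{equation*}
C_A\int_0^\rho\xi(r)\,r^{n-\ga}\sigma(r)\,\frac{dr}r,\qquad
\xi(r)\equiv E\bigl(\al(r)^{1/m}r\bigr)+\frac{\sigma(r)}{\Phi(r)}.
\end{equation*}
The function $\xi$ is bounded and tends to zero at infinity, by \eqref{WE} and \eqref{big}. Since $\ell_2<n-\ga$, the first estimate in \eqref{env} shows that the last integral is $o(1)\rho^{n-\ga}\be(\rho)$. This region also contributes $o(1)Z_\al(x)$.

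\smallskip
We now fix $\eta<1$ so small that $C_2\eta\leq1/4$, and we fix $\de$ as in \eqref{L2}. Combining the above estimates, we find that, for all large $\rho$,
\begin{equation}\label{imp}
|u(x,t)-\phi_\al(x)|\leq\begin{cases}(C_1+1)Z_\al(x)&\text{in general,}\\ \frac34\eta Z_\al(x)&\text{if $|x|\leq\de\rho$.}\end{cases}
\end{equation}
Since $Z\leq C\Psi$ and $C_1$ is independent of $A$, the first line gives \eqref{B1} at $(x,t)$ with $A/2$ in place of $A$, once $A$ is large enough.

\Step{4} We fix such an $A$, which also satisfies $A>M$ and $A\geq4\sup\Psi/\Psi_2$. We then fix $\rho_2\geq2\rho_1$ so large that \eqref{imp} holds for $\rho\geq\rho_2$, and that $|\phi-\phi_{\al_0(r)}|\leq\frac\eta2Z_{\al_0(r)}$ for $r\geq\rho_2/2$. By continuous dependence on the data, $u$ exists for $R_s\leq\rho_2$ when $\e$ is small, and it converges uniformly to $\phi$ there as $\e\to0$. We may thus fix $\e$ such that \eqref{B1} and \eqref{B2} hold with strict inequality whenever $r\leq\rho_2$. The bound \eqref{B1} is also strict at $s=0$ by \eqref{hyp}.

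To run a continuity argument, we need some control at spatial infinity. Let $T$ be less than the maximal existence time, and let $\tilde\Phi$ be a smooth function which equals $\Phi$ outside $B_1$. Then $w=\tilde\Phi-u$ satisfies
\begin{equation*}
w_t+(-\Delta)^kw=qw+h\quad\text{on $[0,T]$,}
\end{equation*}
where $q,h$ are bounded and $h$ has compact support. The kernel of $e^{-t(-\Delta)^k}$ decays rapidly. By \eqref{hyp}, this semigroup is therefore bounded on $[0,T]$ for the norm $\sup|w|/\be(\max(|x|,M))$. Solving the linear equation by iteration, we see that \eqref{B1} holds on $[0,T]$ with some constant which depends on $T$ and $u_0$. When $|x|\geq R_t$, the set $D$ is empty and Step 3 does not use \eqref{B2}. The first line of \eqref{imp} then applies with this new constant, and it shows that \eqref{B1} is strict on $[0,T]$ for all sufficiently large $|x|$.

Suppose that \eqref{B1} or \eqref{B2} fails at some time in $[0,T]$. After division by $\Phi$, the bound \eqref{B1} is also strict near $y=0$. By compactness, there is a first time $t$ at which one of the two bounds becomes an equality, at some point $x$ with $\max(|x|,R_t)>\rho_2$. This contradicts \eqref{imp}. Both bounds thus hold throughout the interval of existence. Together, they keep $u$ bounded on finite time intervals, so $u$ is global.

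\Step{5} Steps 2 and 3 apply to any smaller $\eta$, once \eqref{B2} is known for that $\eta$, some $\de>0$ and all large times. After decreasing $\de$, they improve $\eta$ to $3\eta/4$ for all large times. By induction, each $\eta>0$ has a corresponding $\de>0$ such that
\begin{equation*}
|u(x,t)-\phi_\al(x)|\leq\eta Z_\al(x)\leq C\eta\al,\qquad|x|\leq\de R_t,\quad\al=\al(R_t),
\end{equation*}
for all large $t$. When $|x|\geq\de R_t$, the left hand side is at most $(A+2)\Phi(\de R_t)$, which is $o(\al)$ by \eqref{big}. This proves \eqref{law1}.
\end{proof_of}

\begin{proof_of}{Corollary \ref{conv}}
By \eqref{pow}, we have $|\be(R)-\be_0(R)|\leq C\|u_0-\phi\|_Z\Psi(R)$ for $R\geq1$. For small $\|u_0-\phi\|_Z$, it follows by \eqref{b0} that $\Psi/2\leq\be\leq2\Psi$ on a fixed half-line. Thus Theorem \ref{law} applies, and $\al(R)$ remains in a compact subset of $(0,\infty)$. This proves the first assertion.

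It also shows that $u(t)\to\phi_a$ if and only if $\al(R)\to a$, that is, if and only if $\be(R)\sim\Psi_a(R)$. Consider the bounded function $h=(u_0-\phi_a)/Z$. By \eqref{b0} and dominated convergence, the last condition and \eqref{crit} are equivalent to
\begin{equation*}
\int_{\R^n}g(y)|y|^{-\ga}h(Ry)\,dy\to0\qquad\text{and}\qquad\int_{B_1}|y|^{-\ga}h(Ry)\,dy\to0,
\end{equation*}
respectively. In the variable $\log R$, both integrals are convolutions of the spherical mean of $h$ with an integrable kernel. The Fourier transforms of the two kernels are multiples of $c(\ga+i\xi)$ and $(n-\ga-i\xi)^{-1}$, and neither vanishes for real $\xi$, by Lemma \ref{kernel}. Wiener's Tauberian theorem \cite[Theorem 9.7]{Rud} states that if a bounded function convolved with one such kernel tends to zero, then so does its convolution with every integrable kernel. The two conditions are therefore equivalent.
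\end{proof_of}

\begin{proof_of}{Corollary \ref{rates}}
By the smooth variation theorem \cite[Theorem 1.8.2]{BGT}, there is a smooth function $\theta_1\sim\theta$ such that $q_1=-r\theta_1'/\theta_1$ satisfies $q_1\to\nu$ and $rq_1'\to0$. Fix an interval $[q_-,q_+]\subset(-\ka,n-2\ga)$ which contains $0$ and $\nu$ in its interior. Given $\eta>0$, choose a smooth function $q$ with values in this interval such that $q=0$ on $[0,1]$, $q=q_1$ near infinity, and $|rq'|\leq\eta$. Let
\begin{equation*}
\theta_2(r)=\exp\Bigl(-\int_0^rq(s)\,\frac{ds}s\Bigr),\qquad u_0=\Phi-\theta_2\Psi+f,
\end{equation*}
where $|f|\leq\eta\theta_2Z$ and $f=o(\theta_2Z)$ at infinity. Then $\theta_2\sim a\theta$ for some $a>0$. As $\eta\to0$, we have $\theta_2\to1$ locally uniformly, while $\theta_2\Psi\leq C|x|^{-m}$. Hence $\|u_0-\phi\|_\infty\to0$.

For $R\geq1$, we have
\begin{equation*}
\frac{(\theta_2\Psi)(Ry)}{(\theta_2\Psi)(R)}\leq C\bigl(|y|^{-\ga-q_+}+|y|^{-q_-}\bigr),\qquad
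\left|\log\frac{\theta_2(Ry)}{\theta_2(R)}+q(R)\log|y|\right|\leq\eta\log^2|y|.
\end{equation*}
By dominated convergence, $\be(R)/(\theta_2\Psi)(R)-c(\ga+q(R))$ is uniformly small, once $R$ is large and $\eta$ is small. Since $c$ is positive and continuous, $\be\asymp\theta_2\Psi$ on a half-line, uniformly for small $\eta$. Thus \eqref{hyp} holds with $m<\ell_1<\ga+q_-$, $\ell_2=\ga+q_+$ and some $M$ independent of $\eta$. We fix $\eta$ so small that Theorem \ref{law} applies.

Another use of dominated convergence gives $\be(R)\sim a\,c(\ga+\nu)\theta(R)\Psi(R)$. By \eqref{tail}, equation \eqref{match} becomes
\begin{equation*}
\al^{-\ka/m}\Lambda(\al^{1/m}R)\sim a\,c(\ga+\nu)\,\theta(R)\Lambda(R).
\end{equation*}
Taking logarithms shows that $\log(\al^{1/m}R)\sim\frac{\ka+\nu}\ka\log R$. Thus $\al^{-\ka/m}\sim a\,c_\nu\theta(R)$ in both cases. Since $\|\phi_\al\|_\infty=\al$, our assertion \eqref{rate1} follows from \eqref{law1}.
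\end{proof_of}

\begin{rem}\label{opt}
When $\nu>0$ in the last proof, we may take $f=0$ and $q\geq0$, with $q=0$ on an interval $[0,R]$ as long as we wish. Then $u_0=\phi$ in $B_R$ and $|u_0-\phi|\leq CZ$, yet the solution is unbounded. Stability therefore fails if $Z$ is replaced by any positive continuous weight $\tilde Z$ with $\tilde Z/Z\to\infty$ at infinity.

To see that the rate in Theorem \ref{stab}(c) is attained, let $u_0=\phi+\eta(1+|x|)^{-\nu}Z$ with $\eta>0$ small. At $x=0$, the linear term in \eqref{duh} is asymptotic to $\eta\,c(\ga+\nu)Z(0)R_t^{-\nu}$ by Lemma \ref{lim}. The nonlinear term is only $O(\eta^2R_t^{-\nu})$ by \eqref{s2}.
\end{rem}

\section{Auxiliary facts}\label{facts}
It remains to establish the properties of $Q$, $\phi$ and $g$ that were used above.

\begin{lemma}\label{roots}
The set of $p>\frac{n+2k}{n-2k}$ with $pQ(m)\leq Q(z_*)$ is either empty or an interval $[p_c,\infty)$, and equality holds only at $p_c$. For $p\geq p_c$, equation \eqref{ga} defines $\ga$ uniquely, and
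\begin{equation}\label{fac}
Q(z)-Q(\ga)=\prod_{j=1}^k(z-\ga_j)(n-2k-\ga_j-z).
\end{equation}
Here $\ga_1=\ga$, while $\ga_2,\ldots,\ga_k$ have real part less than $\ga$ and are either negative or come in conjugate pairs. Moreover, $Q'(\ga)>0$ if $p>p_c$, while $Q'(\ga)=0>Q''(\ga)$ if $p=p_c$.
\end{lemma}

\begin{proof}
Since $p=(m+2k)/m$, we have $pQ(m)=\prod_{j=0}^{k-1}(m+2j+2)(n-2-2j-m)$. This is a strictly log-concave function of $m\in[0,z_*]$ which exceeds $Q(z_*)$ at $m=z_*$, so the first assertion follows. Next, we write
\begin{equation*}
Q(z)=\prod_{j=0}^{k-1}\bigl[(z_*+2j)^2-(z-z_*)^2\bigr].
\end{equation*}
Thus $Q$ is symmetric about $z_*$, we have $Q'>0$ on $[0,z_*)$, and $Q''(z_*)<0$. By \eqref{Q}, we also have $|Q(z)|>Q(\re z)$ for nonreal $z$ with $0<\re z<n-2k$. The only roots of $Q(z)=Q(\ga)$ in the strip $\ga\leq\re z\leq n-2k-\ga$ are therefore $\ga$ and $n-2k-\ga$, and there are none in $[0,\ga)$. Pairing the roots by symmetry gives \eqref{fac}.
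\end{proof}

For $k=2$, the next lemma is essentially contained in \cite{GG,Kar,Kar2,Win}, and $-\ka$ is the eigenvalue $\la_3$ of \cite{Kar2}. Our proof for general $k$ views the steady state as a traveling wave for a convolution equation, and it follows the methods of Diekmann \cite{Die} and Diekmann and Kaper \cite{DiK}.

\begin{lemma}\label{steady}
Suppose $p\geq p_c$. Then there is a smooth, positive, radially decreasing solution of $\phi=I(\phi^p)$ such that $\phi(0)=1$ and $r^m\phi$ increases strictly from $0$ to $L$. The function $Z=m\phi+r\phi'$ is positive, it satisfies $Z=I(VZ)$, and \eqref{tail} holds for some $b>0$.
\end{lemma}

\begin{proof}
We treat existence, regularity and asymptotics in turn.

\Step{1} Suppose first that $p>p_c$. Fix $0<\eta<\min(\ka,n-2k-2\ga)$ and let
\begin{equation*}
\underline u=(\Phi-r^{-\ga})_+,\qquad\overline u=\Phi-h_+,\qquad h=r^{-\ga}-ar^{-\ga-\eta}.
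\end{equation*}
Convexity gives $\underline u^p\geq\Phi^p-V_\infty r^{-\ga}$, so $I(\underline u^p)\geq\underline u$ by \eqref{Ipow}. For large $a$, the function $h_+$ vanishes in $B_1$ and is at most $\Phi/2$. Hence $\overline u^p\leq\Phi^p-V_\infty h+Cr^{-2k-\ga-\eta}$, with $C$ independent of $a$. Since $Q(\ga+\eta)>Q(\ga)$, this implies $I(\overline u^p)\leq\overline u$ for large $a$. Iterating the map $u\mapsto I(u^p)$ from $\underline u$, we obtain a radial solution of $U=I(U^p)$ with $\underline u\leq U\leq\overline u$.

This map preserves order and commutes with scaling, so $r^mU$ is nondecreasing. By dominated convergence, its limits at $0$ and $\infty$ solve $w^p=Q(m)w$. They must be $0$ and $L$, because $U$ is neither $0$ nor $\Phi$. We rescale so that $U(1)=L/2$. To treat $p=p_c$, we let $p$ decrease to $p_c$ and use Helly's selection theorem and dominated convergence. The limit solves the equation with $U(1)=L/2$, so it has the same properties. In either case, the integral equation gives $0<U<\Phi$.

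\Step{2} Fix $0<z<2k/p$, so that $z<m$. Near the origin, we have $U^{p-1}\leq\frac12Q(z)|x|^{-2k}$. It follows that
\begin{equation*}
U\leq C|x|^{-z}+\tfrac12Q(z)\,I(|x|^{-2k}U)\quad\text{in $\R^n$.}
\end{equation*}
We iterate this inequality, starting from $U\leq\Phi$. Since $Q(z)<Q(m)$, we get $U\leq2C|x|^{-z}$. As $pz<2k$, the function $U=I(U^p)$ is then bounded, and it is smooth by elliptic regularity. It is radial and superharmonic, hence decreasing. Let $\phi$ be its rescaling with $\phi(0)=1$.

\Step{3} Put $s=\log r$ and $Y(s)=r^m\Psi(r)$. Then $Y$ is positive and nonincreasing, and it tends to zero. In this variable, the integral equation becomes
\begin{equation*}
Y=J*\bigl(Q(\ga)Y-F\bigr),\qquad F=(L-Y)^p-L^p+pL^{p-1}Y.
\end{equation*}
Here $0<F\leq CY^2$ and $Q(\ga)Y-F>0$. The kernel $J$ is positive, and \eqref{Ipow} shows that $\int J(s)e^{\la s}ds=1/Q(m+\la)$ for $0<m+\la<n-2k$. In particular, $Q(\ga)\int J=p>1$. Restricting the convolution to a long interval $[-a,a]$ and using monotonicity, we find $q>1$ such that $Y(s)\geq qY(s+a)$ for all large $s$. Thus $Y$ decays exponentially.

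Let $\hat Y(\la)=\int Y(s)e^{\la s}ds$, and let $0<\re\la<\la_0$ be its strip of convergence. By monotonicity, $Y=O(e^{-\la s})$ for each $0<\la<\la_0$, so $\hat F$ converges for $0<\re\la<2\la_0$. The equation gives
\begin{equation}\label{lap}
\bigl[Q(\ga)-Q(m+\la)\bigr]\hat Y(\la)=\hat F(\la).
\end{equation}
Since $\hat F(\ka)$ cannot vanish, we must have $\la_0\leq\ka$. By Landau's theorem, the Laplace transform of a positive function is singular at its abscissa of convergence \cite[Chapter II, Theorem 5b]{Wid}. Hence $\la_0=\ka$.

By Lemma \ref{roots}, $\ka$ is the only zero of the bracket in \eqref{lap} with $|\re\la-\ka|\leq\eta$, if $0<\eta<\ka$ is small. In this strip, $\hat Y=O(|\la|^{-2k})$ at infinity. We invert the transform and shift the contour to $\re\la=\ka+\eta$. This gives
\begin{equation*}
Y(s)=\tilde Y(s)+\begin{cases}be^{-\ka s}&\text{if $p>p_c$,}\\ (bs+b')e^{-\ka s}&\text{if $p=p_c$,}\end{cases}
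\qquad\tilde Y(s)=O\bigl(e^{-(\ka+\eta)s}\bigr).
\end{equation*}
The constant $b$ equals $\hat F(\ka)/Q'(\ga)$ in the first case and $2\hat F(\ka)/|Q''(\ga)|$ in the second, so it is positive. The remainder satisfies $[Q(\ga)-Q(m-\d_s)]\tilde Y=F$. Interior estimates for this ODE show that $\tilde Y'=O(e^{-(\ka+\eta)s})$ as well. Since $Z=-r^{-m}Y'$, we obtain \eqref{tail}.

Finally, differentiating $\phi_\al=I(\phi_\al^p)$ at $\al=1$ gives $Z=I(VZ)$. As $Z\geq0$ and $Z(0)=m$, it follows that $Z>0$, so $r^m\phi$ is strictly increasing.
\end{proof}

\begin{lemma}\label{kernel}
Suppose $p\geq p_c$, let $\ga_j$ be as in Lemma \ref{roots}, and set
\begin{equation*}
\mathscr M(z)=(2k)^z\,\Gamma\Bigl(\frac{z-\ga}{2k}\Bigr)\prod_{j=2}^k\frac{\Gamma\bigl(\frac{z-\ga_j}{2k}\bigr)}{\Gamma\bigl(\frac{n-z-\ga_j}{2k}\bigr)},\qquad
g(y)=\frac{1}{2\pi i\,|\mathbb S^{n-1}|}\int_{\re z=n-\ga}\frac{\mathscr M(z)}{\mathscr M(n-\ga)}\,|y|^{-z}\,dz.
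\end{equation*}
\begin{itemize}
\item[(a)] The function $g$ is real and smooth for $y\neq0$. Each $\nabla^jg$ is $O(|y|^{-\ga-j})$ at the origin and decays rapidly at infinity.
\item[(b)] The function $G(y,t)=t^{-(n-\ga)/(2k)}g(y/R_t)$ belongs to $W^{2k,1}(\R^n)$ for each $t>0$, and it satisfies $G_t+(-\Delta)^kG=V_\infty G$.
\item[(c)] For $\re\ell<n-\ga$, the integral \eqref{mom} equals $c(\ell)=\mathscr M(n-\ell)/\mathscr M(n-\ga)$. This is positive for $0\leq\ell<n-\ga$ and nonzero on the line $\re\ell=\ga$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{roots}, the only pole of $\mathscr M$ with $\re z\geq\ga$ is a simple one at $z=\ga$, and $\mathscr M(\bar z)=\overline{\mathscr M(z)}$. By Stirling's formula, $\mathscr M$ decays exponentially in vertical strips. Part (a) follows by moving the contour slightly to the left of $\ga$, or far to the right.

The identity for $c(\ell)$ is Mellin inversion. Its zeros can only occur at the points $\ell=\ga_j-2kl$, where $j\geq2$ and $l\geq0$ is an integer. None of these lies in $[0,\infty)$ or on the line $\re\ell=\ga$. Since $c(\ga)=1$, part (c) follows.

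For part (b), we combine \eqref{fac} with the functional equation of $\Gamma$ to get
\begin{equation*}
(n-\ga-2k-z)\,\mathscr M(z+2k)=2k\,\bigl[Q(z)-Q(\ga)\bigr]\,\mathscr M(z).
\end{equation*}
Up to a constant factor, $G=\int\mathscr M(z)|y|^{-z}t^{(z-n+\ga)/(2k)}dz$. We differentiate in $t$, replace $z$ by $z+2k$, and move the contour back. The last identity then gives
\begin{equation*}
G_t=-\int\bigl[Q(z)-Q(\ga)\bigr]\mathscr M(z)\,|y|^{-z-2k}\,t^{(z-n+\ga)/(2k)}dz=-(-\Delta)^kG+V_\infty G
\end{equation*}
for $y\neq0$, with the same constant factor understood. Since $\ga+2k<n$, part (a) shows that $G(\cdot,t)\in W^{2k,1}(\R^n)$, so the equation holds across the origin as well.
\end{proof}

\end{document}
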